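\documentclass[a4paper]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ostar}[1]{\mathcal{O}^*\!\left(#1\right)}
\newcommand{\BigO}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\algo}[1]{\textsc{#1}}
\newcommand{\prob}[1]{\textsl{#1}}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Point covering from incidence bounds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\prob{Curve Cover} asks whether $n$ given points lie on $k$ curves from a fixed
family with $d$ degrees of freedom, and \prob{Hyperplane Cover} asks the same for
hyperplanes in $\reals^d$. Afshani, Berglin, van Duijn and Nielsen solved the first
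problem in time $\ostar{(Ck/\log k)^{(d-1)k}}$, and the second, for $d=3$, in time
$\ostar{(Ck^2/\log^{1/5}k)^k}$.

We give a short proof of both results from one branching rule: sort the covering
objects by how many points they cover and, for every $t$, try all ways to take $t$ of
the first $Bt$, for a suitable $B$. For curves, correctness is one application of the
Pach--Sharir bound and the running time is a geometric series. For hyperplanes the
rule gives the stronger bound $\ostar{(Ck^{d-1}/\log k)^k}$, in every fixed dimension.
Both algorithms are deterministic and use polynomial space.
\end{abstract}

\section{Introduction}
Given $n$ points in the plane and an integer $k$, the \prob{Line Cover} problem asks
whether $k$ lines suffice to cover the points. It is NP-hard~\cite{MT}. Replacing the
lines by curves with $d$ degrees of freedom gives \prob{Curve Cover}, and replacing
them by hyperplanes in $\reals^d$ gives \prob{Hyperplane Cover}, called
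\prob{Plane Cover} when $d=3$.

Langerman and Morin~\cite{LM} solved these problems in time
$\ostar{k^{dk}}$.\footnote{The notation $\ostar{\cdot}$ suppresses factors polynomial
in $k$ and the input size. Logarithms are binary.} For hyperplanes, Wang, Li and
Chen~\cite{WLC} lowered this to $\ostar{k^{(d-1)k}/1.3^k}$. Afshani, Berglin, van Duijn
and Nielsen~\cite{ABDN} then obtained $\ostar{(Ck/\log k)^{(d-1)k}}$ for
\prob{Curve Cover} and $\ostar{(Ck^2/\log^{1/5}k)^k}$ for \prob{Plane Cover}, and left
higher dimensions open. Their base case runs in time $\ostar{2^n}$, which Fomin, Peng
and Saurabh~\cite{FPS} recently improved using exponential space. We know of no
improvement to the two parameterized bounds, and of no other proof of them.

\para{Incidence Bounds.}
The Szemer\'edi--Trotter theorem~\cite{ST} and its relatives~\cite{ET,Lund,PS} limit
how many curves or flats can each contain many of the points. Afshani et al.\ exploit
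this by branching on such objects until about $\log k$ points remain per unused curve,
and then switching to inclusion-exclusion. To carry this out they kernelize the input,
group the curves into dyadic levels by the number of points covered, and enumerate the
ways of dividing the budget $k$ among the levels. Their analysis determines the worst
such division. For planes they also need a degeneracy threshold that changes with the
level, and a schedule for extending lines to planes.

\para{Our Results.}
We keep their two-phase plan and their incidence theorems, but branch by a different
rule (Lemma~\ref{lem:batch}). The rule is the same at every node of the search tree,
so the kernels, levels, budget divisions and schedule are no longer needed.
Theorem~\ref{thm:curve} recovers the \prob{Curve Cover} bound.
Theorem~\ref{thm:hyper} solves \prob{Hyperplane Cover} in time
$\ostar{(Ck^{d-1}/\log k)^k}$ for every fixed $d$, which contains the
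\prob{Plane Cover} bound. The only results we quote are incidence bounds. For curves
and planes these are the ones quoted in~\cite{ABDN}; for $d\ge4$ we add a theorem of
Lund~\cite{Lund}.

The rule can be seen as a deterministic substitute for picking an object with
probability proportional to its degree. Becker, Bar-Yehuda and Geiger~\cite{BBG} used
such sampling for feedback vertex sets, and Fomin, Lokshtanov, Misra and
Saurabh~\cite{FLMS} branch deterministically on degree sequences for related deletion
problems. In the hyperplane algorithm, maintaining $k$ growing flats is an idea
from~\cite{LM}, and committing to a heavy line before choosing its plane is an idea
from~\cite{ABDN}.

\section{Preliminaries}
\subsection{Definitions}
The integers $d\ge2$ and $s\ge1$ are constants. The input is a non-empty finite point
set $P_0$ and an integer $k\ge2$. We write $P\subseteq P_0$ for the points still to be
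covered and put $n=|P|$. The \emph{weight} of a curve or flat $G$ is $w(G)=|G\cap P|$.

\begin{definition}
A family $\C$ of algebraic curves of bounded degree, in a real space of any dimension,
consists of \emph{$(d,s)$-curves} if two distinct members share at most $s$ points and
at most $s$ members pass through any $d$ distinct points.
\end{definition}

\prob{Curve Cover} asks whether $P_0$ lies in the union of at most $k$ members of
$\C$.\footnote{Two of these conventions are implicit in~\cite{ABDN}. For $d=1$ the time
bound would be polynomial, although covering by tangents of a parabola encodes
\prob{Vertex Cover}. The degree bound is a hypothesis of the Pach--Sharir theorem and
has no other use here. Our proof applies whenever inequality~\eqref{eq:ps}, on
which~\cite{ABDN} also relies, holds for $\C$.}
As in~\cite{ABDN}, we assume that in polynomial time we can test whether a point is on
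a curve, and can find a member of $\C$ through at most $s+1$ given points or report
that there is none. \prob{Hyperplane Cover} asks whether $P_0\subseteq\reals^d$ lies
in the union of at most $k$ hyperplanes. A \emph{$j$-flat} is an affine subspace of
dimension $j$, and the empty set counts as a flat.

\subsection{Batches}
A \emph{list} is a finite sequence of items with non-negative weights, sorted with the
heaviest first. Let $W(m)$ be the total weight of its first $m$ items (of all items,
if there are fewer). The size and the weight $w(S)$ of a multiset $S$ of items are
counted with multiplicity.

\begin{definition}
For integers $B,t\ge1$, a \emph{$B$-batch of size $t$} is a multiset of $t$ items, all
taken from the first $Bt$ items of the list.
\end{definition}

\begin{lemma}\label{lem:batch}
\textup{(a)} There are at most $(6B)^t$ $B$-batches of size $t$.

\noindent\textup{(b)} Every multiset $S$ of at most $b$ items with $w(S)>W(Bb)/B$
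contains a $B$-batch.
\end{lemma}
\begin{proof}
(a) The number is at most $\binom{Bt+t-1}{t}\le(2Bt)^t/t!\le(2eB)^t\le(6B)^t$.

(b) Let $x_1,\dots,x_u$ be the members of $S$ in list order, and suppose $S$ contains
no batch. Then for each $t\le u$ the item $x_t$ comes after position $Bt$. So each of
the $B$ items in positions $B(t-1)+1,\dots,Bt$ weighs at least $w(x_t)$. Summing over
$t$ gives $W(Bb)\ge W(Bu)\ge B\,w(S)$, a contradiction.
\end{proof}

\section{Inclusion-exclusion algorithm}\label{sec:ie}
We first reduce the covering objects to polynomially many \emph{candidates}.

For curves, find a curve through each non-empty set of at most $s+1$ input points for
which one exists. Among curves that cover the same input points keep only one. Now let
$G\in\C$ meet $P_0$. If $|G\cap P_0|\le s+1$, we found a curve through $G\cap P_0$.
Otherwise we found $G$ itself, since it is the only curve through any $s+1$ of its
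points. So it is enough to look for a cover by candidates.

For hyperplanes, the candidates are the affine hulls of at most $d$ input points,
including the empty flat. Each candidate lies in a hyperplane, and for each hyperplane
$H$ the affine hull of $H\cap P_0$ is a candidate.

The base case is now the standard inclusion-exclusion algorithm for set cover
(see~\cite{BHK}).

\begin{lemma}\label{lem:ie}
Given sets $L_1,\dots,L_b$ of candidates, $b\le k$, we can decide in time $\ostar{2^n}$
and polynomial space whether some tuple in $L_1\times\dots\times L_b$ covers $P$.
\end{lemma}
\begin{proof}
Let $a_i(X)$ be the number of members of $L_i$ disjoint from $X$. Evaluate
\[
\sum_{X\subseteq P}(-1)^{|X|}\,a_1(X)\cdots a_b(X)
\]
one term at a time. A tuple that leaves exactly $U\subseteq P$ uncovered contributes
$\sum_{X\subseteq U}(-1)^{|X|}$, which is $1$ if $U=\emptyset$ and $0$ otherwise. So
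the sum counts the covering tuples.
\end{proof}

\section{Curve Cover}\label{sec:curve}
We need one incidence bound. An \emph{incidence} is a pair consisting of a point and a
curve through it.

\begin{theorem}[Pach and Sharir~\cite{PS}]\label{thm:ps}
For a family $\C$ of $(d,s)$-curves there is a constant $c$ such that the number of
incidences between any $n$ points and any $m$ members of $\C$ is at most
\begin{equation}\label{eq:ps}
c\left(n^{d/(2d-1)}\,m^{(2d-2)/(2d-1)}+n+m\right).
\end{equation}
\end{theorem}

The planar version needs the two $(d,s)$ conditions only on the $n$ given points;
see~\cite[Theorem~1.2]{SSZ}. Other dimensions therefore follow by the usual generic
projection to the plane, which neither creates nor destroys incidences. For lines,
\eqref{eq:ps} is the Szemer\'edi--Trotter theorem.

\subparagraph{Intuition for algorithm.}
If $b$ curves cover $P$, their weights add up to at least $n$. The main term
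of~\eqref{eq:ps} is sublinear in $m$, so for large enough $B$ even the heaviest $Bb$
curves weigh less than $Bn$. By Lemma~\ref{lem:batch} the cover then contains a batch,
and guessing this batch costs a factor $\BigO{B}$ per curve.

\subparagraph{The Algorithm.}
Fix a positive integer $K$ with $c\,(K^{-1/(2d-1)}+2/K)<1$, and put
\[
\lambda=K+\tfrac12\log k,\qquad B=\left\lceil K(2k/\log k)^{d-1}\right\rceil .
\]
These values do not change during the recursion. We call $\algo{Curves}(P_0,k)$, where
$\algo{Curves}(P,b)$ does the following.
\begin{enumerate}
\item If $n\le\lambda b$, use Lemma~\ref{lem:ie} to decide whether $b$ candidates, not
necessarily distinct, cover $P$.
\item Otherwise list the candidates by their current weight. For each $t=1,\dots,b$
and each $B$-batch $S$ of size $t$, call $\algo{Curves}(P\setminus\bigcup S,\,b-t)$.
Accept if and only if some call accepts.
\end{enumerate}

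\subsection{Analysis}
\begin{lemma}\label{lem:cc-correct}
$\algo{Curves}(P,b)$ accepts if and only if at most $b$ candidates cover $P$.
\end{lemma}
\begin{proof}
We use induction on $b$. Step~1 is correct, and in Step~2 a batch together with a
cover for its recursive call is a cover of $P$. It remains to show that when
$n>\lambda b$, every cover $S$ by at most $b$ candidates contains a batch. We have
$b^2/n<k/\lambda<2k/\log k$, as well as $B\ge K$ and $b/n<1/K$. So
Theorem~\ref{thm:ps} with $m\le Bb$ gives
\[
\frac{W(Bb)}{Bn}\le
c\left(\left(\frac{(b^2/n)^{d-1}}{B}\right)^{1/(2d-1)}+\frac1B+\frac bn\right)
\le c\left(K^{-1/(2d-1)}+\frac2K\right)<1 .
\]
Thus $w(S)\ge n>W(Bb)/B$, and Lemma~\ref{lem:batch}(b) applies.
\end{proof}

\subparagraph{Running time.}
Our unit of time is a fixed polynomial in $k$ and the input size. One unit pays for
setting up a call and then either sorting its candidates or evaluating one term in
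Lemma~\ref{lem:ie}. Batches are generated one by one in lexicographic order, and each
is charged to the call it creates.

\begin{theorem}\label{thm:curve}
\prob{Curve Cover} can be decided deterministically in time
$\ostar{(Ck/\log k)^{(d-1)k}}$ and polynomial space, where $C$ depends only on the
family $\C$.
\end{theorem}
\begin{proof}
Let $A=\max(2^\lambda,12B)$. We show by induction that a call with budget $b$ takes at
most $A^b$ units. Step~1 takes at most $2^{\lambda b}\le A^b$. By
Lemma~\ref{lem:batch}(a), Step~2 takes at most
\[
1+\sum_{t=1}^b(6B)^tA^{b-t}\le1+A^b\,(1-2^{-b})\le A^b .
\]
Since $2^\lambda=2^K\sqrt k$ and $d\ge2$, we have $A=\BigO{(k/\log k)^{d-1}}$, which
gives the time bound. The recursion has depth at most $k$, and each call needs
polynomial space.
\end{proof}

\section{Hyperplane Cover}\label{sec:hyper}
No bound like~\eqref{eq:ps} holds for planes, because any number of them can share a
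line that contains all the points. So when most of the weight of a hyperplane lies in
a smaller flat, we guess that flat and let a later batch extend it. In this section
the constants in $\BigO{\cdot}$ depend only on $d$.

\subsection{Point-flat incidence bounds in higher dimensions}
\begin{definition}
Let $F$ be a flat disjoint from $P$. A flat $G\supseteq F$ is \emph{nondegenerate over
$F$} if $w(G)>0$ and $w(G')\le w(G)/2$ for every flat $G'$ with
$F\subseteq G'\subsetneq G$. When $F=\emptyset$ we just say \emph{nondegenerate}.
\end{definition}

\begin{theorem}[Elekes and T\'oth~\cite{ET} for $j=2$; Lund~\cite{Lund} for $j\ge3$]
\label{thm:et}
Let $2\le j<d$. For every integer $r>j$, the number of nondegenerate $j$-flats of
weight at least $r$ is $\BigO{n^{j+1}/r^{j+2}+n^j/r^j}$.
\end{theorem}

Hence the $i$-th heaviest nondegenerate $j$-flat has weight
$\BigO{(n^{j+1}/i)^{1/(j+2)}+n/i^{1/j}+1}$. Summing over $i\le m$, the list of
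nondegenerate $j$-flats satisfies
\begin{equation}\label{eq:et}
W(m)=\BigO{(nm)^{(j+1)/(j+2)}+n\,m^{1-1/j}+m}.
\end{equation}
This also holds for $j=1$, where it is the Szemer\'edi--Trotter theorem.

\subsection{Algorithm for \prob{Hyperplane Cover}}
A \emph{state} consists of $k$ slots holding candidates $F_1,\dots,F_k$, all empty at
the start. It is \emph{feasible} if there are hyperplanes $H_i\supseteq F_i$ that
together cover $P_0$. In a given state, let $P=P_0\setminus\bigcup_iF_i$, and let $b$
be the number of \emph{unfinished} slots, those with $\dim F_i<d-1$.

Let $K$ be a sufficiently large integer depending only on $d$, and again put
$\lambda=K+\frac12\log k$. We form fewer than $2d$ lists of \emph{moves}, each list
with its own value of $B$.
\begin{itemize}
\item For each $1\le j\le d-1$ there is a list of \emph{openings}, with
$B=\lceil Kk^j/\log k\rceil$. An opening is a nondegenerate $j$-flat $G$. It puts $G$
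into the first empty slot.
\item For each $1\le j\le d-2$ there is a list of \emph{extensions}, with $B=Kk^j$. An
extension is a pair $(i,G)$ where $F_i\ne\emptyset$, the flat $G$ is nondegenerate over
$F_i$, and $\dim G=\dim F_i+j\le d-1$. It replaces $F_i$ by $G$.
\end{itemize}
The weight of a move is $w(G)$. For \prob{Plane Cover} there are three lists: lines,
nondegenerate planes, and planes through a line chosen earlier.

A batch of openings is \emph{legal} if there are enough empty slots for it, and a
batch of extensions is legal if its slots are distinct. On a given state, the
procedure \algo{Flats} does the following.
\begin{enumerate}
\item If $n\le\lambda b$, decide feasibility by Lemma~\ref{lem:ie}, taking $L_i$ to be
the candidates that contain $F_i$, for $i=1,\dots,k$.
\item Otherwise, for each list and each legal $B$-batch of that list, make the moves
of the batch and recurse. Accept if and only if some call accepts.
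\end{enumerate}

A flat $G$ that is nondegenerate over $F$ is the affine hull of $F\cup(G\cap P)$, so
the flat of every move is a candidate. Likewise, nondegeneracy need only be tested
against candidates $G'$. The lists can therefore be built in polynomial time. Legal
batches can be generated in polynomial time each. For extensions, choose $t$ slots that
occur among the first $Bt$ moves, and then one such move for each slot.

\subsection{Analysis}
\subparagraph{Correctness.}
We first check that each $B$ is large enough for its list.

\begin{lemma}\label{lem:light}
If $b\ge1$ and $n>\lambda b$, then every list satisfies
$W(Bb)/(Bn)=\BigO{K^{-1/(d+1)}}$.
\end{lemma}
\begin{proof}
For openings, \eqref{eq:et} gives
\[
\frac{W(Bb)}{Bn}=\BigO{\left(\frac{b^{j+1}}{Bn}\right)^{1/(j+2)}
+\left(\frac{b^{j-1}}{B}\right)^{1/j}+\frac bn}.
\]
Each of the three fractions on the right is at most $2/K$, because $b\le k$,
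$b/n<1/\lambda$ and $B\ge Kk^j/\log k\ge Kk^{j-1}$.

For extensions we use a standard count of spanning tuples (as in~\cite{Lund}). Given a
move $(i,G)$, pick $j$ points of $G\cap P$ in turn, each outside the affine hull of
$F_i$ and the earlier ones. By nondegeneracy there are at least $w(G)/2$ choices each
time. The resulting tuple spans $G$ together with $F_i$, so
$\sum_G(w(G)/2)^j\le n^j$ for each slot $i$. At most $b$ slots have extensions, so the
$j$-th powers of all weights in the list sum to at most $b(2n)^j$. By H\"older's
inequality,
\[
\frac{W(Bb)}{Bn}\le\frac{(Bb)^{1-1/j}\cdot b^{1/j}\cdot2n}{Bn}
=\frac{2b}{B^{1/j}}\le2K^{-1/j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hp-correct}
\algo{Flats} accepts a state if and only if the state is feasible.
\end{lemma}
\begin{proof}
Each move raises the dimension of a slot, so the recursion has depth at most $dk$ and
we may argue by induction from the leaves. Step~1 is correct by Section~\ref{sec:ie}.
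Moves only enlarge flats, so a state with a feasible child is feasible. It remains to
find a feasible child of a feasible state with $n>\lambda b$.

Fix hyperplanes $H_i\supseteq F_i$ that cover $P_0$, and consider each $i$ with
$w(H_i)>0$. Such a slot is unfinished. Start with $G=H_i$, and while some flat $G'$ with
$F_i\subseteq G'\subsetneq G$ has $w(G')>w(G)/2$, replace $G$ by $G'$. After at most
$d-1$ steps we reach a flat $G_i\subseteq H_i$ that is nondegenerate over $F_i$. Hence
\[
\sum_iw(G_i)\ge2^{1-d}\sum_iw(H_i)\ge2^{1-d}n .
\]
The $G_i$ that are single points contribute at most $b<n/K\le2^{-d}n$ to this sum. No
slot ever holds a single point, so every other $G_i$ gives a move in one of the lists:
an opening if $F_i=\emptyset$, and an extension otherwise. (Different empty slots may
give the same opening, which is why we allow multisets.)

Some list therefore receives a multiset $S$ of at most $b$ moves with
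$w(S)\ge2^{-d}n/(2d)$. For large $K$ this exceeds $W(Bb)/B$ by Lemma~\ref{lem:light},
so $S$ contains a batch by Lemma~\ref{lem:batch}(b). The moves of this batch come from
distinct slots, so it is legal. Up to renumbering the empty slots, it replaces some of
the $F_i$ by $G_i\subseteq H_i$, and so the resulting state is feasible.
\end{proof}

\subparagraph{Running time.}
We count polynomial units of time as in Section~\ref{sec:curve}.

\begin{theorem}\label{thm:hyper}
For every fixed $d\ge2$, \prob{Hyperplane Cover} in $\reals^d$ can be decided
deterministically in time $\ostar{(Ck^{d-1}/\log k)^k}$ and polynomial space, where
$C=C(d)$. In particular, \prob{Plane Cover} can be decided in time
$\ostar{(Ck^2/\log k)^k}$.
\end{theorem}
\begin{proof}
Put $A=2^{K+1}k$. Give an empty slot the value $A^{d-1}/\log k$, and give a slot holding
a $j$-flat, $j\ge1$, the value $A^{d-1-j}$. Let $\Phi$ be the product of the $k$
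values. We show by induction that a call takes at most $\Phi$ units.

A finished slot has value $1$, and an unfinished one has value at least
$A/\log k\ge2^K\sqrt k=2^\lambda$. Thus $\Phi\ge2^{\lambda b}$. This pays for Step~1,
and also for Step~2 when $b=0$, since there are then no legal batches.

Otherwise $\Phi\ge2$. An opening divides $\Phi$ by $A^j/\log k$, and an extension
divides it by $A^j$. In both cases the divisor is at least $(2^K/K)B$, where $B$ belongs
to the list of the move, and this is at least $48dB$ for large $K$. By
Lemma~\ref{lem:batch}(a), Step~2 takes at most
\[
1+\sum_{\text{lists}}\ \sum_{t\ge1}(6B)^t\frac{\Phi}{(48dB)^t}
\le1+\frac{2d}{8d-1}\,\Phi\le1+\frac\Phi2\le\Phi .
\]
Initially $\Phi=(A^{d-1}/\log k)^k$, which is the claimed bound. The space is
polynomial because the recursion has depth at most $dk$.
\end{proof}

\section{Discussion}
In both algorithms the incidence bound serves only to show that the heaviest $Bb$
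objects weigh less than $B$ times as much as some $b$ objects belonging to a solution.
Lemma~\ref{lem:batch} turns any inequality of this kind into a branching cost of
$\BigO{B}$ per object. We have not tried to optimize the constant $C$ or the
polynomial factors; for the latter, explicit exponents are given in~\cite{ABDN}.

Compared with $k^{d-1}$ per object, we save a factor of order $\log^{d-1}k$ for curves
but only $\log k$ for hyperplanes. We do not know whether \prob{Hyperplane Cover} can
be solved in time $\ostar{(Ck/\log k)^{(d-1)k}}$ when $d\ge3$.

\end{document}
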